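\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=30mm,left=23mm,right=23mm,bottom=30mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\W}{\mathcal W}
\newcommand{\E}{\mathbb E}
\newcommand{\La}{\mathrm{La}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\eps}{\varepsilon}
\title{\Large\textbf{DENSE FAMILIES WITHOUT BOOLEAN LATTICES}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A family of sets is $Q_d$-free if it does not contain the $d$-dimensional Boolean lattice as a weak subposet. Any $d$ layers of the cube form such a family, and Ellis, Ivan and Leader showed that part of one more layer can be added. We show that one can take almost all of $d^{3/2-o(1)}$ consecutive layers, as long as the sizes of the sets lie between $d^2$ and $\exp\exp(d^{o(1)})$.

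It follows that, for all large $n$, a $Q_d$-free family of subsets of $[n]$ can have Lubell mass $d^{3/2-o(1)}$. It also follows that a family containing $99\%$ of the subsets of $[n]$ can be $Q_d$-free for $d=n^{1/3+o(1)}$, whereas unions of layers need $d$ of order $n^{1/2}$. The proof combines a random construction with an entropy inequality for order-preserving injections of the Boolean lattice.

({\em MSC class:} 05D05, 06A07.)
\end{abstract}

\section{Introduction}
Let $Q_d$ denote the power-set of $[d]=\{1,\ldots,d\}$, ordered by inclusion. A {\em copy} of $Q_d$ in a family $\F$ of subsets of $[n]$ is an injection $f:Q_d\to\F$ such that $S\subseteq T$ implies $f(S)\subseteq f(T)$. The copy is {\em induced} if the reverse implication also holds. We call $\F$ {\em $Q_d$-free} if it contains no copy of $Q_d$, and we write $\La(n,Q_d)$ for the greatest size of such a family. The {\em Lubell mass} of $\F$ is
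$$\ell(\F)=\sum_{X\in\F}\binom n{|X|}^{-1},$$
which is the expected number of members of $\F$ on a uniformly random maximal chain. We write $\lambda_n(Q_d)$ for the greatest Lubell mass of a $Q_d$-free family. Then $\La(n,Q_d)\le\lambda_n(Q_d)\binom n{\lfloor n/2\rfloor}$, and this is the usual route to upper bounds on $\La$ (see \cite{gll,lm}). All logarithms are natural unless a base is shown.

Since $Q_d$ has a chain with $d+1$ elements, any $d$ layers form a $Q_d$-free family. A general conjecture of Bukh \cite{bukh} and of Griggs and Lu \cite{gl} reads as follows in this case.

\begin{conjecture}\label{conj:layers}
For each $d$ we have $\La(n,Q_d)=(d+o(1))\binom n{\lfloor n/2\rfloor}$.
\end{conjecture}

Ellis, Ivan and Leader \cite{eil} disproved this for $d\ge4$, using their daisy-free hypergraphs. Tompkins \cite{tompkins} then disproved it for $d=2$, and Patk\'os did so for $d=3$ (see \cite{als}). Ai, Liu and Song \cite{als} deduced from the hypercube bounds in \cite{eil} that the coefficient $d$ can be raised to $d+1-e^{-\Theta(d)}$. All of these families lie in $d+1$ layers, and we know of no lower bound in the literature that is superlinear in $d$, for either $\La$ or $\lambda_n$. In the other direction, a theorem of Gr\'osz, Methuku and Tompkins \cite{gmt} gives a coefficient $O(d^2)$.

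So layers are not optimal, and one would like to know by how much they can be beaten. Our main result is that, in a very wide range, they lose a power of $d$.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ with the following property. Let $d\ge2$, $r\ge d^2$ and $0<\eps\le1/2$, put $K=\log(d\eps^{-1}\log r)$, and let $L$ be a positive integer with
$$L\le\frac{c\,d^{3/2}}{K^2\log^2d}.$$
Then for every $n\ge r+L$ there is a $Q_d$-free family of subsets of $[n]$ that contains a proportion at least $1-\eps$ of each of the layers $r,r+1,\ldots,r+L-1$.
\end{theorem}

The bound does not involve $n$, and the size $r$ of the sets enters only through $\log\log r$. Different choices of $r$ give the following.

\begin{corollary}\label{cor:main}
There is an absolute constant $c'>0$ such that (i) and (ii) below hold for all $d\ge2$.
\begin{enumerate}
\item[(i)] For all $n\ge2d^2$ we have $\lambda_n(Q_d)\ge c'd^{3/2}/\log^4d$.
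\item[(ii)] For all $n\ge4d^3$ we have
$$\La(n,Q_d)\ge\frac{c'\,d^{3/2}}{\log^2d\cdot\log^2(d\log n)}\binom n{\lfloor n/2\rfloor}.$$
\item[(iii)] For fixed $\eps>0$ and large $n$, there is a family of at least $(1-\eps)2^n$ subsets of $[n]$ that is $Q_d$-free for some $d=O_\eps(n^{1/3}\log^{8/3}n)$.
\end{enumerate}
\end{corollary}

By (i), no argument that bounds the Lubell mass of all $Q_d$-free families can give a coefficient below $d^{3/2-o(1)}$. In (iii), a union of layers of the same size contains $Q_d$ for some $d$ of order $\sqrt n$. For comparison, here is the quadratic upper bound in a form valid for all $n$. It is essentially known from \cite{gmt}, and we include a short proof.

\begin{proposition}\label{prop:upper}
For all $n$ and $d$ we have $\lambda_n(Q_d)\le4(d+1)^2+8d$.
\end{proposition}

Thus the largest $d$ for which every family of $2^{n-1}$ subsets of $[n]$ contains $Q_d$ lies between $\Omega(n^{1/4})$ and $n^{1/3+o(1)}$.

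We should say plainly what we do not prove. If $d$ is fixed and $n\to\infty$ then the coefficient in (ii) decays, and it falls below $d$ once $\log\log n$ is roughly $d^{1/4}$. So we do not improve the known bounds on $\La(n,Q_d)/\binom n{\lfloor n/2\rfloor}$ in that limit. Nor do we close the gap between the exponents $3/2$ and $2$.

\vspace{0.3cm}
For induced copies the same construction gives more, with a much easier proof.

\begin{theorem}\label{thm:induced}
Theorem \ref{thm:main} holds for all $L\le cd^2/K^2$ if `$Q_d$-free' is replaced by `containing no induced copy of $Q_d$'.
\end{theorem}

The construction gives a dense family $\F$ in which any large supply of new elements can be used to force a long jump upwards. More precisely, given $X\in\F$ and enough elements outside $X$, we can add a few of them to $X$ so that every member of $\F$ above the resulting set is much larger than $X$. An induced copy of $Q_d$ always provides such a supply, one element for each of its directions. A weak copy need not have any elements attached to its directions, and this is the main difficulty. We show that injectivity alone provides a supply of about $d/\log d$ elements within $O(\sqrt d)$ steps. Each jump then gains about $d$ layers for about $\sqrt d$ steps, which explains the exponent $3/2$.

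Several ingredients come from elsewhere. We delete up-sets generated by sparse random sets, as in Talagrand's random monotone functions \cite{tal}. Families designed to push an embedding upwards appear in work of Bohman and Peng \cite{bp} and of Winter \cite{winter} on poset Ramsey numbers. The elements attached to the directions of an induced copy are used by Axenovich and Walzer \cite{aw}. We pass to large $n$ by a blow-up, as in \cite{eil}, and our analytic tool is the logarithmic Sobolev inequality of Gross \cite{gross}.

\section{Dense families can force long jumps}
In this section we give the construction and prove Theorem \ref{thm:induced}. For positive integers $t$ and $j$, we say that a family $\F$ of subsets of $[n]$ is {\em $(t,j)$-forcing} if the following holds.

\begin{quote}
Whenever $X\in\F$ and $\Pi\subseteq[n]\setminus X$ has $|\Pi|\ge24tj$, there is a set $J\subseteq\Pi$ with $|J|\le j$ such that every $Y\in\F$ containing $X\cup J$ has $|Y|>|X|+t$.
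\end{quote}

The point of the next lemma is that $j$ can be logarithmic in $t$.

\begin{lemma}\label{lem:forcing}
Let $0<\eta\le1/2$, and let $r,t,j,L$ be positive integers with
$$L\le r,\qquad 32tj\le r,\qquad 3^j\ge1000\,tj\,\eta^{-1}\log(r/\eta).$$
Then for every $n\ge r+L$ there is a $(t,j)$-forcing family $\F$ in the layers $r,\ldots,r+L-1$ of $[n]$ with $\ell(\F)\ge(1-\eta)L$.
\end{lemma}

\begin{proof}
Put $u=24tj$ and $N=\lceil8r^2/\eta\rceil$, so that $N\le(r/\eta)^3$. Give the elements of $[n]$ independent, uniformly random labels from $[N]$. Write $\bar X$ for the set of labels of a set $X$, and call $X$ {\em rainbow} if its labels are distinct.

For each multiple $a$ of $t$ with $r-t<a\le2r$, put $m=m(a)=\lfloor a/(4t)\rfloor$. Form a family $\W_a$ by selecting each $m$-subset of $[N]$ with probability
$$\rho_a=\frac\eta4\binom{a+2t}m^{-1},$$
making all choices independently of each other and of the labels.

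Let $X$ be a rainbow set in one of our $L$ layers. We call $X$ {\em blocked} if $\bar X$ contains a member of $\W_a$ for some $a$ with $a\le|X|<a+2t$. We call $X$ {\em exposed} if, for $a=t\lfloor|X|/t\rfloor$ and for every $u$-set $U\subseteq[N]\setminus\bar X$, some $W\in\W_a$ satisfies $W\subseteq\bar X\cup U$ and $|W\cap U|=j$. Let $\F$ consist of the rainbow sets in our layers that are exposed and not blocked.

We first check that $\F$ is always $(t,j)$-forcing. Let $X\in\F$ and let $\Pi$ be disjoint from $X$; we may assume that $|\Pi|=u$. If $X\cup\Pi$ is not rainbow, then $X\cup J$ is not rainbow for some $J\subseteq\Pi$ with $|J|\le2\le j$, and no member of $\F$ contains $X\cup J$. Otherwise, take $a=t\lfloor|X|/t\rfloor$ and a set $W\in\W_a$ given by the exposure of $X$ for $U=\bar\Pi$. Let $J$ consist of the $j$ elements of $\Pi$ whose labels lie in $W$. If $Y\in\F$ contains $X\cup J$ and $|Y|\le|X|+t$, then $W\subseteq\bar Y$ and $a\le|Y|<a+2t$. So $Y$ is blocked, a contradiction.

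It remains to show that each set $X$ in our layers belongs to $\F$ with probability at least $1-\eta$. As $|X|\le2r$, it fails to be rainbow with probability at most $2r^2/N\le\eta/4$. Fix a labelling for which $X$ is rainbow. At most two values of $a$ can block $X$, and each does so with probability at most $\eta/4$.

Now take $a=t\lfloor|X|/t\rfloor$. We have $a>r-t\ge8t(j+1)$, and so $m-j\ge a/(8t)$. Hence
$$\binom a{m-j}\ge\Big(\frac{m-j}a\Big)^j\binom am\ge(8t)^{-j}\binom am,
\qquad
\binom{a+2t}m\le\Big(1+\frac{4t}a\Big)^m\binom am\le e\binom am.$$
For a given $U$, the expected number of suitable sets $W\in\W_a$ is therefore
$$\rho_a\binom uj\binom{|X|}{m-j}\ge\frac\eta{4e}\Big(\frac u{8tj}\Big)^j=\frac{\eta\,3^j}{4e}\ge90\,tj\log(r/\eta).$$
These sets are selected independently, so there is none with probability at most $(\eta/r)^{90tj}$. There are at most $N^u\le(r/\eta)^{72tj}$ choices of $U$. Thus $X$ fails to be exposed with probability at most $\eta/r\le\eta/4$.

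It follows that $\E\,\ell(\F)\ge(1-\eta)L$, and we choose an outcome attaining this bound.
\end{proof}

We shall use the lemma in the following form. Given $d,r,\eps,K$ as in Theorem \ref{thm:main}, put
\begin{equation}\label{eq:j}
j=\big\lceil\log_3(2000\,d^5\eps^{-2}\log r)\big\rceil,
\qquad\text{so that}\qquad j\le13K.
\end{equation}

\begin{lemma}\label{lem:use}
Let $L\le d^2$ and $n\ge r+L$, and let $t$ be a positive integer with $32tj\le d$. Then there is a $(t,j)$-forcing family in the layers $r,\ldots,r+L-1$ that contains a proportion at least $1-\eps$ of each of them.
\end{lemma}

\begin{proof}
Take $\eta=\eps/d^2$. Since $tj\le d$ and $\log(r/\eta)\le2\eta^{-1}\log r$, the hypotheses of Lemma \ref{lem:forcing} hold. The proportions of the $L$ layers that are missed by the resulting family add up to at most $\eta L\le\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:induced}.]
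If $L\le d$ we take the $L$ layers in full. Otherwise $d>K^2/c$, so for small $c$ the integer $t=\lfloor d/(48j)\rfloor$ is positive, and hence at least $d/(96j)$. Let $\F$ be given by Lemma \ref{lem:use}, and suppose that $f:Q_d\to\F$ is an induced copy.

For each $i\in[d]$ we can choose $z_i\in f(\{i\})\setminus f([d]\setminus\{i\})$. Then $z_i\in f(S)$ if and only if $i\in S$; in particular the $z_i$ are distinct. If $|S|\le d/2$, the set $\Pi=\{z_i:i\notin S\}$ is disjoint from $f(S)$ and has size at least $d/2\ge24tj$. As $\F$ is $(t,j)$-forcing, there is a set $T\supset S$ with $|T\setminus S|\le j$ and $|f(T)|>|f(S)|+t$. Starting from the empty set, we can take at least $d/(2j)$ such steps in succession. Hence
$$L>\frac{td}{2j}\ge\frac{d^2}{192j^2},$$
which contradicts (\ref{eq:j}) if $c$ is small enough.
\end{proof}

\section{Proofs of Theorem \ref{thm:main} and its consequences}
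We now turn to weak copies. Given a copy $f$ of $Q_d$, put $R=\lceil6\sqrt d\,\rceil$, and define the {\em reach} of $S\in Q_d$ to be
$$\Pi(S)=\Big(\bigcup\big\{f(T):\ T\supseteq S,\ |T\setminus S|\le R\big\}\Big)\setminus f(S).$$
We shall show that the reach is often large. It would not be enough to know this for a uniformly random $S$, since a jump may lead to an atypical set from which no further jump is available. So we work with a measure that favours the sets that have already jumped a long way.

For $0<p<1$, let $\mu_p(S)=p^{|S|}(1-p)^{d-|S|}$, and let $\E_p$ denote expectation with respect to $\mu_p$. For $F\ge0$ write $\Ent_p(F)=\E_p[F\log F]-\E_p[F]\log\E_p[F]$. We need the following standard form of the logarithmic Sobolev inequality.

\begin{lemma}\label{lem:lsi}
For every $G:Q_d\to(0,\infty)$ we have
$$\Ent_p(G^2)\le\sum_{i=1}^d\E_p\big[(G(S\cup\{i\})-G(S\setminus\{i\}))^2\big].$$
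\end{lemma}

\begin{proof}
The entropy of a function on a product space is at most the sum of its expected entropies in the separate coordinates \cite[Theorem 4.10]{blm}. So we may take $d=1$. Let $G$ have values $x$ and $y$, with probabilities $p$ and $1-p$. Using $\log v\le v-1$ and then the Cauchy--Schwarz inequality, we get
$$\Ent_p(G^2)\le\frac{\mathrm{Var}(G^2)}{\E_p[G^2]}=\frac{p(1-p)(x+y)^2}{px^2+(1-p)y^2}\,(x-y)^2\le(x-y)^2.\qedhere$$
\end{proof}

The next lemma is the key step. It holds for every copy of $Q_d$, whatever family it lies in.

\begin{lemma}\label{lem:reach}
Let $L\ge d\ge100$, and let $f$ be a copy of $Q_d$ with $|f([d])|-|f(\emptyset)|\le L$. Put $\sigma=60L/d$. Then there is a $p\in[1/3,2/3]$ such that the probability measure $\nu$ on $Q_d$ with
$$\nu(S)\ \propto\ \mu_p(S)\,e^{|f(S)|/\sigma}$$
satisfies $\nu(\{S:|\Pi(S)|\ge u\})\ge1/100$ for every positive integer $u\le d/(20\log L)$.
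\end{lemma}

The idea is to measure, with some noise, how far each element is from entering $f(S)$. If the reach is small then this measurement nearly determines $f(S)$, and so $S$. But it also changes very little along the edges of $Q_d$, and Lemma \ref{lem:lsi} says that such a measurement cannot carry much information.

\begin{proof}
We first choose $p$. Let $w(S)=e^{(|f(S)|-|f(\emptyset)|)/\sigma}$ and $M(p)=\E_p[w]$. Then $0\le\log M(p)\le d/60$ for all $p$. By the mean value theorem there is a $p\in[1/3,2/3]$ with $M'(p)/M(p)\le d/20$. Fix this $p$, and put $\varphi=w/M(p)$, so that $\nu(S)=\varphi(S)\mu_p(S)$. The function $\varphi$ is increasing, and differentiating $\E_p[w]$ one coordinate at a time gives
\begin{equation}\label{eq:slope}
\sum_{i=1}^d\E_p\big[\varphi(S\cup\{i\})-\varphi(S\setminus\{i\})\big]=\frac{M'(p)}{M(p)}\le\frac d{20}.
\end{equation}
Write $\beta=\nu(\{S:|\Pi(S)|\ge u\})$.

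Next we define the measurement. Let $Z=f([d])\setminus f(\emptyset)$, so that $|Z|\le L$. For $z\in Z$ put
$$D_z(S)=\min\{|T\setminus S|:\ T\supseteq S,\ z\in f(T)\},\qquad a_z(S)=\min\{D_z(S),R\}.$$
Thus $D_z(S)=0$ exactly when $z\in f(S)$, and $1\le D_z(S)\le R$ exactly when $z\in\Pi(S)$. Adding an element to $S$ either leaves $D_z(S)$ unchanged or decreases it by one. So $a_z(S)$ can change only if $z\in\Pi(S)$, and the vector $a(S)=(a_z(S))_{z\in Z}$ satisfies
\begin{equation}\label{eq:lip}
\|a(S\cup\{i\})-a(S)\|_2^2\le|\Pi(S)|\qquad\text{for all }i.
\end{equation}

Choose $S$ according to $\nu$, and let $Y=a(S)+\xi$. Here the coordinates $\xi_z$ are Gaussian with mean zero and variance $s^2=R^2/(24\log L)$, and are independent of each other and of $S$. We bound the conditional entropy $H(S\mid Y)$ from both sides.

\vspace{0.2cm}
{\em The upper bound.} Let $B$ be the event that $|\Pi(S)|\ge u$ or that $|\xi_z|\ge R/2$ for some $z$. Then
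$$\mathbb P(B)\le\beta+2Le^{-R^2/(8s^2)}=\beta+2/L^2.$$
If $B$ does not occur, the set $\{z:Y_z<R/2\}$ contains $f(S)\cap Z$, and its other elements all lie in $\Pi(S)$. So, given $Y$, there are at most $\sum_{v<u}L^v\le L^u$ possibilities for $f(S)$. As $f$ is injective, the same holds for $S$. Revealing first whether $B$ occurs, we obtain
\begin{equation}\label{eq:upper}
H(S\mid Y)\le1+(\beta+2/L^2)d+u\log L.
\end{equation}

{\em The lower bound.} Let $k_S$ be the density of $a(S)+\xi$ for a fixed $S$. For $y\in\mathbb R^Z$ put $G_y(S)=\sqrt{\varphi(S)k_S(y)}$. Then $\E_p[G_y^2]$ is the density of $Y$ at $y$, and the conditional probability of $S$ given $Y=y$ is $\mu_p(S)G_y(S)^2/\E_p[G_y^2]$. Since $\mu_p(S)\le(2/3)^d$ for every $S$, it follows that
\begin{equation}\label{eq:ent}
\int\Ent_p(G_y^2)\,dy=\E_\nu\Big[\log\frac1{\mu_p(S)}\Big]-H(S\mid Y)\ge0.4d-H(S\mid Y).
\end{equation}

Now let $i\notin S$ and $T=S\cup\{i\}$. A direct Gaussian integration and (\ref{eq:lip}) give
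$$\int\big(\sqrt{k_T}-\sqrt{k_S}\big)^2=2-2e^{-\|a(T)-a(S)\|_2^2/(8s^2)}\le\kappa(S),
\quad\text{where}\quad
\kappa(S)=\min\Big\{2,\frac{|\Pi(S)|}{4s^2}\Big\}.$$
We have
$$G_y(T)-G_y(S)=\big(\sqrt{\varphi(T)}-\sqrt{\varphi(S)}\big)\sqrt{k_T(y)}+\sqrt{\varphi(S)}\big(\sqrt{k_T(y)}-\sqrt{k_S(y)}\big),$$
and $(\sqrt{\varphi(T)}-\sqrt{\varphi(S)})^2\le\varphi(T)-\varphi(S)$ because $\varphi$ is increasing. Therefore
$$\int\big(G_y(T)-G_y(S)\big)^2dy\le2\big(\varphi(T)-\varphi(S)\big)+2\varphi(S)\kappa(S).$$
For any $g\ge0$ we have $\E_p[g(S\setminus\{i\})]\le\E_p[g]/(1-p)\le3\E_p[g]$. Applying Lemma \ref{lem:lsi} to each $G_y$, integrating over $y$, and using (\ref{eq:slope}), we get
\begin{equation}\label{eq:dir}
\int\Ent_p(G_y^2)\,dy\le\frac d{10}+6d\,\E_\nu[\kappa]
\le\frac d{10}+12\beta d+\frac{36du\log L}{R^2}
\le\frac d{10}+12\beta d+u\log L.
\end{equation}

Finally, we combine (\ref{eq:upper}), (\ref{eq:ent}) and (\ref{eq:dir}). Since $u\log L\le d/20$ and $L\ge d\ge100$, this yields
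$$0.4d\le0.1d+13\beta d+2u\log L+1+2/d\le0.22d+13\beta d.$$
Hence $\beta\ge1/100$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}.]
As before, we may assume that $L>d$. Then $K^2\log^2d<c\sqrt d$. With $j$ as in (\ref{eq:j}) and $c$ small, it follows that $d\ge100$, that $L\le d^2$, and that
$$t=\Big\lfloor\frac d{960\,j\log d}\Big\rfloor$$
is positive, and so at least $d/(1920\,j\log d)$. Let $\F$ be the $(t,j)$-forcing family given by Lemma \ref{lem:use}, and suppose that $f:Q_d\to\F$ is a copy of $Q_d$.

Put $u=24tj$. Then $u\le d/(40\log d)\le d/(20\log L)$. By Lemma \ref{lem:reach}, the collection $\mathcal A$ of sets $S$ with $|\Pi(S)|\ge u$ has $\nu(\mathcal A)\ge1/100$.

Let $S\in\mathcal A$, and apply the forcing property to $X=f(S)$ and $\Pi=\Pi(S)$ to obtain a set $J$. Each $z\in J$ lies in $f(T_z)$ for some $T_z\supseteq S$ with $|T_z\setminus S|\le R$. Let $T=T(S)$ be the union of $S$ and these sets $T_z$. Then $|T\setminus S|\le jR$. Also $f(T)$ is a member of $\F$ containing $f(S)\cup J$, so $|f(T)|>|f(S)|+t$. As $p\ge1/3$, we have $\mu_p(S)\le2^{|T\setminus S|}\mu_p(T)$, and hence
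$$\nu(S)\le2^{|T\setminus S|}\,e^{-t/\sigma}\,\nu(T).$$
A given $T$ has at most $d^v$ subsets $S$ with $|T\setminus S|=v$. Summing over $S\in\mathcal A$ therefore gives
$$\frac1{100}\le e^{-t/\sigma}\sum_{v=0}^{jR}(2d)^v\le e^{-t/\sigma}(3d)^{jR}.$$
Since $d\ge100$ and $R\le7\sqrt d$, this implies that $t/\sigma\le9j\sqrt d\log d$. Recalling that $\sigma=60L/d$, we conclude that
$$L\ge\frac{t\sqrt d}{540\,j\log d}\ge\frac{d^{3/2}}{540\cdot1920\,j^2\log^2d}.$$
As $j\le13K$, this is a contradiction if $c$ is small enough. So $\F$ is $Q_d$-free.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}.]
In (i) and (ii) we take $\eps=1/2$. If the upper bound on $L$ below is less than $1$, a single layer suffices.

For (i), take $r=d^2$, so that $K=O(\log d)$, and take $L$ as large as Theorem \ref{thm:main} allows. The resulting family has Lubell mass at least $L/2$.

For (ii), let $L$ be the largest value allowed by Theorem \ref{thm:main} when $r$ is replaced by $n$ in the definition of $K$, and use the middle $L$ layers. We have $L\le d^{3/2}\le\sqrt n/2$. So these layers start at some $r$ with $d^2\le r\le n$, and each has size $\Omega\big(\binom n{\lfloor n/2\rfloor}\big)$.

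For (iii), we may assume that $\eps\le1$. Some $L=O_\eps(\sqrt n)$ middle layers contain at least $(1-\eps/2)2^n$ sets. Apply Theorem \ref{thm:main} to them, with $\eps/2$ in place of $\eps$ and with $d=\lceil Cn^{1/3}\log^{8/3}n\rceil$. Here $K=O_\eps(\log n)$ and $r\ge d^2$ for large $n$, so the hypotheses hold if $C$ is large enough in terms of $\eps$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}.]
Let $\F$ be $Q_d$-free. Choose a uniformly random maximal chain $X_0\subset\cdots\subset X_n$ and, independently, a uniformly random residue class modulo $4d$. For each $b$ in this class with $0\le b\le n-4d$, regard the interval $[X_b,X_{b+4d}]$ as a cube of dimension $4d$. Let $\G_b$ consist of the members of $\F$ in the layers $d,\ldots,3d$ of this cube, and let $\ell_b$ be its Lubell mass there.

Given the endpoints of these intervals, the chain is uniform inside each of them. A member of $\F$ on the chain, of size between $4d$ and $n-4d$, lies in some $\G_b$ with probability at least $1/2$. So for some outcome we have $\sum_b\ell_b\ge(\ell(\F)-8d)/2$.

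Group the families $\G_b$, in order, into runs, ending a run as soon as it contains at least $2^d$ sets. At most $d$ runs are completed, since otherwise we could map the layers of $Q_d$ injectively into $d+1$ successive runs. So there are at most $d+1$ runs in all. The last family of a run has mass at most $2d+1$. Its other families contain fewer than $2^d$ sets between them, each of weight at most $\binom{4d}d^{-1}\le2^{-d}$. Thus $\sum_b\ell_b\le(d+1)(2d+2)$, and the result follows.
\end{proof}

\section{Concluding remarks}
The first question is the true order of $\lambda_n(Q_d)$ for large $n$, which we now know to lie between $d^{3/2-o(1)}$ and $O(d^2)$. Our argument cannot pass the exponent $3/2$ unless $R$ can be taken much smaller than $\sqrt d$. An upper bound of the form $d^{2-\delta}$ would be very interesting, and by Theorem \ref{thm:induced} its proof would have to make real use of copies that are not induced.

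The second question is whether the dependence on $r$ can be removed from Theorem \ref{thm:main}. It arises only from the union bound over the sets $U$ in Lemma \ref{lem:forcing}. There is a suggestive parallel with subcubes. A random choice, followed by an alteration, gives a set of density $O(d\,2^{-d}\log n)$ that meets every $d$-dimensional subcube of $\{0,1\}^n$. This too is useful only for $n$ up to doubly exponential in $d$, and linear algebra gave exponentially small density for all $n$ in \cite{eil}. We do not know whether there is a similar substitute for Lemma \ref{lem:forcing}. If there were, with $j$ polylogarithmic in $t$ and independent of $r$, then Section 3 would show that $\La(n,Q_d)\ge d^{3/2-o(1)}\binom n{\lfloor n/2\rfloor}$ for all large $n$.

Finally, the complements of our families need not be $Q_d$-free, so Theorem \ref{thm:main} gives no bound on the weak Ramsey number of $Q_d$. It would be good to know whether that number is also at least $d^{1+\delta}$ for some fixed $\delta>0$.

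\end{document}
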